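\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\HS}{{\rm HS}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[A short proof of the matrix-valued CLR bound]{A Short Proof of the
CLR Bound for Matrix-Valued Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the CLR bound for Schr\"odinger operators with matrix-valued
potentials from Poisson's formula for a strip. The proof treats all
dimensions $d\geq3$ at once and gives an explicit constant, which is smaller
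than that of Frank, Lieb and Seiringer.
\end{abstract}


\maketitle

\section{Introduction}

Let $V$ be a measurable function on $\R^d$ whose values are Hermitian
$N\times N$ matrices. We are interested in $\#(-\Delta-V)$, the number of
negative eigenvalues of $-\Delta-V$ in $L^2(\R^d;\C^N)$. The operator is
defined by its quadratic form, with form domain contained in
$H^1(\R^d;\C^N)$. Counting one state per volume $(2\pi)^d$ of phase space,
for each eigenvalue of $V(x)$, leads to the semi-classical guess
$$
L_{0,d}^\cl\int_{\R^d}\tr_{\C^N}\left[V_+(x)^{d/2}\right]dx\,,
\qquad
L_{0,d}^\cl=(2\pi)^{-d}\,\big|\{p\in\R^d:\ |p|<1\}\big|\,,
$$
where $V_+$ is the positive part of $V$. For $N=1$ and $d\geq3$, Cwikel,
Lieb and Rozenblum (CLR) proved that a constant multiple of this quantity is
an upper bound \cite{C,L,R}. Hundertmark \cite{H} showed that the constant
can be chosen independently of $N$ and $d$, and Frank, Lieb and Seiringer
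\cite{FLS} brought it down to $10.332$.

The purpose of this note is to obtain the theorem of \cite{FLS}, with a
slightly smaller constant, from one elementary identity.

\begin{theorem}\label{main}
For all $d\geq3$, all $N\geq1$ and all $V$ as above,
\begin{equation}\label{eq:main}
\#(-\Delta-V)\leq R_d\,L_{0,d}^\cl
\int_{\R^d}\tr_{\C^N}\left[V_+(x)^{d/2}\right]dx\,,
\end{equation}
where
\begin{equation}\label{eq:const}
R_d:=\sum_{k=1}^\infty\frac{4}{k^2-(2/d)^2}\leq 10.2\,.
\end{equation}
\end{theorem}

The sum of the series is
$\frac{d^2}{2}\big(1-\frac{2\pi}{d}\cot\frac{2\pi}{d}\big)$. Thus $R_d$
decreases from $R_3=\frac92+\sqrt3\,\pi\approx9.941$ and $R_4=8$ to the
limit $2\pi^2/3\approx6.580$. Smaller constants are known, and our point is
the simplicity of the proof.

Let us recall what the existing proofs require. In \cite{FLS} the case $d=3$
is treated with path integrals and a time-ordered Jensen inequality. Higher
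dimensions are reached by an induction which rests on the sharp
Lieb--Thirring inequality of Laptev and Weidl \cite{LW}. Frank \cite{F} gave
a short proof based on work of Rumin \cite{Ru}, but for matrix-valued
potentials its constant is $13.5$ or more. Hundertmark, Kunstmann, Ried and
Vugalter \cite{HKRV} streamlined Cwikel's method by means of a maximal
Fourier multiplier estimate, which involves two free functions. Their
elementary choice of these functions gives more than $10.6$ in every
dimension. They reach $7.552$ by evaluating other trial functions numerically
for $d\leq9$ and by using the Laptev--Weidl induction for larger $d$. The
variational problem for the two functions was solved by Carvalho Corso and
Ried \cite{CR}, see also \cite{CC}, through convex duality and Hardy-type
spaces on a strip. This gives $7.517$ for $d=3$.

The idea of our proof is as follows. For $V\geq0$ consider
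$$
A_z=V^{dz/4}(-\Delta)^{-dz/4}\,,\qquad 0\leq\re z\leq1\,.
$$
The operator to be controlled is $A_{2/d}=V^{1/2}(-\Delta)^{-1/2}$. On the
line $\re z=0$ we have contractions, whether or not the matrices $V(x)$
commute with each other. On the line $\re z=1$ we would have Hilbert--Schmidt
operators, with the desired dependence on $V$, if $\int|p|^{-d}\,dp$ did not
diverge logarithmically. This divergence blocks the usual interpolation
argument. Poisson's formula, however, expresses $A_{2/d}$ as an
\emph{average} of the boundary values, and averaging along $\re z=1$ removes
the divergence. The other line carries the weight $1-2/d<1$, and this is all
that is needed to count eigenvalues.

The splitting of $A_{2/d}$ into a bounded and a Hilbert--Schmidt operator
goes back to Cwikel \cite{C}. To do this by splitting a function of
$V(x)/p^2$ is the idea of \cite{HKRV}, the work closest to ours. The relation
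between the bounded part and the $L^1$ norm of a Fourier transform is
observed in \cite{CR}, and the Poisson kernel appears in \cite{CC} in the
solution of the variational problem. What we add is that Poisson's formula,
applied to $A_z$ itself, already provides a splitting which is good enough in
every dimension. The maximal multiplier estimate, the optimization, the
numerics and the induction in the dimension then become unnecessary.

The tools themselves are classical. Poisson's formula was used in
interpolation theory by Hirschman and Stein \cite{Hi,St}, and expansions in
imaginary powers are familiar from the theory of maximal functions \cite{Co}.
The positive definiteness of the function \eqref{eq:ft} below was applied to
operator inequalities in \cite{K,BP}. The counting in Section \ref{sec:proof}
uses the same normalization as \cite{F}. Our proof does not rely on any
result from the papers cited.

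\section{A Poisson formula}

Throughout we put $\theta:=2/d$, so that $0<\theta<1$. For real $\tau$ and
$s$ let
$$
P(\tau):=\frac12\,\frac{\sin\pi\theta}{\cosh\pi\tau-\cos\pi\theta}\,,
\qquad
h(s):=e^s\,\frac{\sinh\theta s}{\sinh s}\,,
$$
with $h(0)=\theta$. Note that $P$ is positive. The following identity is
Poisson's formula for the function $z\mapsto e^{zs}$ on the strip
$0\leq\re z\leq1$, evaluated at $z=\theta$. The contribution of the line
$\re z=1$ is $h(s)$.

\begin{proposition}\label{poisson}
For all $s\in\R$,
\begin{equation}\label{eq:poisson}
e^{\theta s}=\int_\R e^{i\tau s}P(\tau)\,d\tau+h(s)\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:integrals}
\int_\R P(\tau)\,d\tau=1-\theta
\qquad\text{and}\qquad
2\int_\R h(s)^2e^{-2s}\,ds=\theta^2R_d\,.
\end{equation}
\end{proposition}

\begin{proof}
Denote the integral in \eqref{eq:poisson} by $I(s)$. As a function of complex
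$\tau$, $P$ has period $2i$ and decays exponentially as
$|\re\tau|\to\infty$. Its only poles with $0\leq\im\tau\leq2$ are $i\theta$
and $i(2-\theta)$. They are simple, with residues $1/(2\pi i)$ and
$-1/(2\pi i)$. Shifting the contour by $2i$ gives
$(1-e^{-2s})I(s)=e^{-\theta s}-e^{-(2-\theta)s}$, that is,
\begin{equation}\label{eq:ft}
I(s)=\frac{\sinh((1-\theta)s)}{\sinh s}\,,\qquad s\neq0\,.
\end{equation}
Since $\sinh((1-\theta)s)+e^s\sinh\theta s=e^{\theta s}\sinh s$, this proves
\eqref{eq:poisson} for $s\neq0$. The case $s=0$ follows by continuity, and it
is the first formula in \eqref{eq:integrals}.

For the second formula we insert $(\sinh s)^{-2}=4\sum_{k\geq1}ke^{-2ks}$,
valid for $s>0$, and integrate the non-negative terms one by one:
\begin{align*}
2\int_\R\frac{\sinh^2\theta s}{\sinh^2s}\,ds
&=\sum_{k=1}^\infty4k\int_0^\infty
\left(e^{2\theta s}+e^{-2\theta s}-2\right)e^{-2ks}\,ds\\
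&=\sum_{k=1}^\infty2k\left(\frac1{k-\theta}+\frac1{k+\theta}-\frac2k\right)
=\sum_{k=1}^\infty\frac{4\theta^2}{k^2-\theta^2}\,.\qedhere
\end{align*}
\end{proof}

\section{Imaginary powers and a Hilbert--Schmidt remainder}

We now turn \eqref{eq:poisson} into an inequality between the potential and
the kinetic energy. We write $\|\cdot\|$ for the norm of $L^2$,
$\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\hat\phi$ for the unitary
Fourier transform of $\phi$.

\begin{proposition}\label{remainder}
Assume that $V(x)\geq0$ and that $\tr_{\C^N}[V^{d/2}]$ is integrable. Then
there is an operator $K$ on $L^2(\R^d;\C^N)$ with
\begin{equation}\label{eq:hs}
\|K\|_\HS^2=\theta^2R_d\,L_{0,d}^\cl
\int_{\R^d}\tr_{\C^N}\left[V(x)^{d/2}\right]dx
\end{equation}
such that, for all $\psi\in H^1(\R^d;\C^N)$,
\begin{equation}\label{eq:remainder}
\|V^{1/2}\psi\|\leq(1-\theta)\,\|\sqrt{-\Delta}\,\psi\|
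+\|K\sqrt{-\Delta}\,\psi\|\,.
\end{equation}
\end{proposition}

\begin{proof}
Functions of the matrix $V(x)$ are defined by the spectral theorem on its
range, and as zero on its kernel. For $v>0$ and $p\neq0$ let
$$
s(v,p):=\frac d4\,\ln\frac{v}{p^2}\,,
\qquad\text{and put}\qquad
M(x,p):=h\big(s(V(x),p)\big)\,.
$$
We apply \eqref{eq:poisson} with $s=s(v,p)$ to each positive eigenvalue $v$
of $V(x)$. Since $e^{\theta s}=v^{1/2}|p|^{-1}$, the result is the matrix
identity
\begin{equation}\label{eq:matrix}
V(x)^{1/2}|p|^{-1}
=\int_\R V(x)^{i\tau d/4}\,|p|^{-i\tau d/2}\,P(\tau)\,d\tau+M(x,p)\,.
\end{equation}
Define
$$
(K\phi)(x):=(2\pi)^{-d/2}\int_{\R^d}e^{ip\cdot x}M(x,p)\,\hat\phi(p)\,dp\,,
$$
so that $\|K\|_\HS^2=(2\pi)^{-d}\iint\tr_{\C^N}[M(x,p)^2]\,dp\,dx$. For fixed
$v>0$, polar coordinates and the substitution $|p|^d=v^{d/2}e^{-2s}$ give
$$
(2\pi)^{-d}\int_{\R^d}h\big(s(v,p)\big)^2\,dp
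=L_{0,d}^\cl\,v^{d/2}\cdot2\int_\R h(s)^2e^{-2s}\,ds
=\theta^2R_d\,L_{0,d}^\cl\,v^{d/2}\,,
$$
by \eqref{eq:integrals}. Summing over the positive eigenvalues of $V(x)$ and
integrating over $x$, we obtain \eqref{eq:hs}.

Now let $\psi$ be a Schwartz function and $\phi=\sqrt{-\Delta}\,\psi$. We
apply both sides of \eqref{eq:matrix} to the vector
$(2\pi)^{-d/2}e^{ip\cdot x}\hat\phi(p)$ and integrate over $p$. As $P$ and
$\hat\phi$ are integrable, Fubini's theorem yields, pointwise in $x$,
$$
V^{1/2}\psi
=\int_\R V^{i\tau d/4}(-\Delta)^{-i\tau d/4}\phi\;P(\tau)\,d\tau+K\phi\,.
$$
The operator $(-\Delta)^{-i\tau d/4}$ is unitary and $V^{i\tau d/4}$ is a
contraction. Since $P$ is positive with integral $1-\theta$, Minkowski's
inequality bounds the norm of the first term on the right by
$(1-\theta)\|\phi\|$. This is \eqref{eq:remainder}.

A general $\psi\in H^1$ is a limit of Schwartz functions, both in $H^1$ and
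almost everywhere. The right side of \eqref{eq:remainder} converges along
such a sequence, and Fatou's lemma applies to the left side.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We may assume that the integral in \eqref{eq:main} is finite. Let $K$ be the
operator which Proposition \ref{remainder} associates with $V_+$. By the
variational principle it suffices to bound the dimension $n$ of an arbitrary
finite-dimensional subspace $\mathcal M\subset H^1(\R^d;\C^N)$ on which the
quadratic form of $-\Delta-V$ is negative definite. Every
$\psi\in\mathcal M$ satisfies
$\|\sqrt{-\Delta}\,\psi\|\leq\|V_+^{1/2}\psi\|$, and so
\eqref{eq:remainder} shows that
$$
\theta\,\|\phi\|\leq\|K\phi\|
\qquad\text{for all }\phi\in\sqrt{-\Delta}\,\mathcal M\,.
$$
Because $\sqrt{-\Delta}$ is injective, the space
$\sqrt{-\Delta}\,\mathcal M$ has an orthonormal basis $\phi_1,\ldots,\phi_n$
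with $n$ elements. Hence, by \eqref{eq:hs},
$$
n\,\theta^2\leq\sum_{j=1}^n\|K\phi_j\|^2\leq\|K\|_\HS^2
=\theta^2R_d\,L_{0,d}^\cl
\int_{\R^d}\tr_{\C^N}\left[V_+(x)^{d/2}\right]dx\,,
$$
which proves \eqref{eq:main}. Finally, $\theta\leq2/3$ implies
$$
R_d\leq\frac{4}{1-4/9}+\sum_{k=2}^\infty\frac4{k^2-1}=\frac{36}5+3=10.2\,,
$$
as stated in \eqref{eq:const}.\qed

\begin{remark}
The proof is unchanged if $\C^N$ is replaced by a separable Hilbert space and
$V_+(x)$ is compact. It also applies to $(-\Delta)^\sigma$ with
$0<\sigma<d/2$, if one takes $\theta=2\sigma/d$ and
$s(v,p)=(2\theta)^{-1}\ln(v/|p|^{2\sigma})$. The exponent $d/2$ in
\eqref{eq:main} then becomes $1/\theta$, and $R_d$ becomes
$4\sum_{k\geq1}(k^2-\theta^2)^{-1}$.
\end{remark}

\begin{thebibliography}{HKRV}

\bibitem[BP]{BP}
R.~Bhatia, K.~R.~Parthasarathy, \textit{Positive definite functions and
operator inequalities}. Bull. London Math. Soc. \textbf{32} (2000), 214--228.

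\bibitem[CC]{CC}
T.~Carvalho Corso, \textit{A generalized three lines lemma in Hardy-like
spaces}. arXiv:2407.10117.

\bibitem[CR]{CR}
T.~Carvalho Corso, T.~Ried, \textit{On a variational problem related to the
Cwikel--Lieb--Rozenblum and Lieb--Thirring inequalities}. arXiv:2403.04347.

\bibitem[Co]{Co}
M.~G.~Cowling, \textit{Harmonic analysis on semigroups}. Ann. of Math.
\textbf{117} (1983), 267--283.

\bibitem[C]{C}
M.~Cwikel, \textit{Weak type estimates for singular values and the number of
bound states of Schr\"odinger operators}. Ann. of Math. \textbf{106} (1977),
93--100.

\bibitem[F]{F}
R.~L.~Frank, \textit{Cwikel's theorem and the CLR inequality}. J. Spectr.
Theory \textbf{4} (2014), 1--21.

\bibitem[FLS]{FLS}
R.~L.~Frank, E.~H.~Lieb, R.~Seiringer, \textit{Number of bound states of
Schr\"odinger operators with matrix-valued potentials}. Lett. Math. Phys.
\textbf{82} (2007), 107--116. arXiv:0710.1877.

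\bibitem[Hi]{Hi}
I.~I.~Hirschman, \textit{A convexity theorem for certain groups of
transformations}. J. Analyse Math. \textbf{2} (1953), 209--218.

\bibitem[H]{H}
D.~Hundertmark, \textit{On the number of bound states for Schr\"odinger
operators with operator-valued potentials}. Ark. Mat. \textbf{40} (2002),
73--87.

\bibitem[HKRV]{HKRV}
D.~Hundertmark, P.~Kunstmann, T.~Ried, S.~Vugalter, \textit{Cwikel's bound
reloaded}. Invent. Math. \textbf{231} (2023), 111--167.

\bibitem[K]{K}
H.~Kosaki, \textit{Arithmetic-geometric mean and related inequalities for
operators}. J. Funct. Anal. \textbf{156} (1998), 429--451.

\bibitem[LW]{LW}
A.~Laptev, T.~Weidl, \textit{Sharp Lieb--Thirring inequalities in high
dimensions}. Acta Math. \textbf{184} (2000), 87--111.

\bibitem[L]{L}
E.~H.~Lieb, \textit{Bounds on the eigenvalues of the Laplace and
Schr\"odinger operators}. Bull. Amer. Math. Soc. \textbf{82} (1976),
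751--753.

\bibitem[R]{R}
G.~V.~Rozenblum, \textit{Distribution of the discrete spectrum of singular
differential operators}. Soviet Math. Dokl. \textbf{13} (1972), 245--249.

\bibitem[Ru]{Ru}
M.~Rumin, \textit{Spectral density and Sobolev inequalities for pure and
mixed states}. Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\bibitem[St]{St}
E.~M.~Stein, \textit{Interpolation of linear operators}. Trans. Amer. Math.
Soc. \textbf{83} (1956), 482--492.

\end{thebibliography}

\end{document}
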